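\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the mean-field limit for\\ jump-diffusion consensus based optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kalise, Sharma and Tretyakov on mean-square convergence of the jump-diffusion consensus based optimization (CBO) particle system to its mean-field limit. The proof combines one deterministic inequality for the weighted average with the variance of a sample mean and Gr\"onwall's lemma. It uses no stopping times, no exceptional events and no moment bounds uniform in the number $N$ of particles. It also gives more than the original statement: the mean-square error is $O(1/N)$, with the supremum over time inside the expectation, and second moments suffice. From the same inequality we obtain well-posedness of the mean-field equation and convergence of the Euler scheme uniformly in $N$.
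\end{abstract}

\section{Introduction}

Consensus based optimization (CBO) is a family of derivative-free methods for the problem
\[
 \min_{x\in\R^d} f(x),
\]
where $f$ need not be convex or smooth. An ensemble of $N$ randomly perturbed particles is attracted to an average of its own positions, in which a particle at $x$ has weight proportional to $e^{-\alpha f(x)}$. The method was proposed in \cite{PTTM17} and developed in \cite{CCTT18,CJLZ21}. Most guarantees of convergence to a minimizer concern the limiting McKean--Vlasov equation, so they bear on the algorithm only once the limit $N\to\infty$ has been justified. The obstacle is that the weighted average is a ratio whose denominator can be arbitrarily small, and it is not globally Lipschitz.

Kalise, Sharma and Tretyakov \cite{KST23} added compound Poisson jumps to the dynamics. Their main result \cite[Theorem~4.7]{KST23} is that, for a quadratically growing objective and under fourth moment assumptions, each particle converges in mean square to its mean-field counterpart. (We follow the numbering of the May 2022 arXiv version.) The contributions of the present paper are as follows.
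\begin{itemize}
\item[(i)] We show that the difference between the weighted averages of two measures is controlled by the difference between their integrals of \emph{one globally Lipschitz function} $\Phi:\R^d\to\R^{d+2}$. The constant depends on only one of the two measures (Lemma~\ref{lem:key}).
\item[(ii)] We deduce the mean-field limit by the coupling argument that is classical for Lipschitz coefficients \cite{McK67,Szn91}. The error is $O(1/N)$ under second moment assumptions (Theorem~\ref{thm:main}). Lemma~\ref{lem:key} and the few lines proving Theorem~\ref{thm:main} replace the whole of \cite[Section~4.2]{KST23}.
\item[(iii)] We recover the other approximation result of that paper, convergence of the Euler scheme uniformly in $N$ \cite[Theorem~4.10]{KST23}, again with second moments only (Theorem~\ref{thm:euler}).
\end{itemize}

For Wiener noise, the mean-field limit was obtained without a rate by compactness in \cite{HQ22}, and with a rate on an event of high probability in \cite{FKR24}. The proof in \cite{KST23} stops the particles when an empirical fourth moment becomes large, and its error bound is a negative power of $\ln\ln N$. The closest earlier work, and the simplest quantitative proof that we know for unbounded objectives, is that of Gerber, Hoffmann and Vaes \cite{GHV23}. They apply a Wasserstein stability estimate for the weighted average to two empirical measures, those of the interacting and of the independent particles. The stability constant is then random, and three further ingredients are needed: a concentration inequality to discard the event on which it is large, higher moment bounds uniform in $N$ to control the error on that event, and a moment estimate for ratios of random sums \cite{DL09,APSS17} to compare the independent particles with their law. This strategy is also followed in the recent works \cite{BRV25,Hau26}. With $q\ge4$ initial moments it gives a mean-square error of order $N^{-\min\{1,(q-2)/4\}}$ (see \cite[Theorem~1.1]{BRV25} and \cite[Theorem~4.4]{Hau26}), so six moments are used to reach $1/N$. These papers treat Wiener noise; \cite{GHV23} also covers $L^p$ errors and other growth classes of $f$, which we do not consider.

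We compare the interacting particles directly with the deterministic mean-field law, and none of the three ingredients is needed. Several ideas in Lemma~\ref{lem:key} are borrowed. A stability estimate that restricts the moments of only one measure appears in \cite{GHV23}. Linear growth of the weighted average, in terms of the second moment, is in \cite[Lemma~3.3]{CCTT18}. The identity \eqref{eq:ratio} is standard in the analysis of particle filters and importance sampling with bounded test functions \cite{CD02,APSS17}. What appears to be new is the replacement of the Wasserstein distance by $d+2$ linear statistics, one of which is the first absolute moment.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:wp} contains the inequality and the well-posedness results, and Section~\ref{sec:conv} the two convergence theorems. Only standard facts of stochastic calculus are used without proof.

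We fix $T>0$. The letter $C$ stands for a constant that may change from line to line and never depends on $N$ or on the time step $h$. For a probability measure $\mu$ on $\R^d$ we write $\mu(\varphi)=\int\varphi\,d\mu$ and $|\mu|_1=\int|x|\,\mu(dx)$, and $\mathcal P_1$ is the set of those $\mu$ with $|\mu|_1<\infty$. The law of a random variable $\xi$ is $\mathcal L_\xi$. For a process $U$ we put $\|U\|_t^2=\E\sup_{s\le t}|U(s)|^2$.

\section{Jump-diffusion CBO model and its mean-field limit}\label{sec:model}

Let $\alpha>0$, let $f_m=\inf f$ be finite, and set
\[
 w(x)=e^{-\alpha(f(x)-f_m)}\in(0,1],\qquad M(\mu)=\frac{\mu(xw)}{\mu(w)},
\]
where $xw$ is the function $x\mapsto xw(x)$. The factor $e^{\alpha f_m}$ cancels, so $M(\mu)$ is the usual weighted average of CBO.

Let $(\xi^i,W^i,J^i)$, $i\ge1$, be i.i.d.\ triples with independent entries. Here $\xi^i$ is an initial position in $\R^d$, $W^i$ is a standard $d$-dimensional Wiener process, and $J^i$ is a compound Poisson process with intensity $\lambda$ whose jumps are distributed as a random vector $Z\in\R^d$. We use the usual augmentation of the filtration that they generate.

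\begin{assumption}\label{as:data}
The functions $\beta,\sigma,\gamma:[0,T]\to\R$ are continuous, $\E Z=0$, $\E|Z|^2<\infty$ and $\E|\xi^1|^2<\infty$.
\end{assumption}

For a c\`adl\`ag adapted $\R^d$-valued process $U$, define
\[
 I^i[U](t)=-\int_0^t\beta(s)U(s)\,ds+\sqrt2\int_0^t\sigma(s)\diag(U(s))\,dW^i(s)+\int_0^t\gamma(s)\diag(U(s^-))\,dJ^i(s),
\]
where $\diag(u)$ is the diagonal matrix with diagonal $u$. The particle system of \cite{KST23} is
\begin{equation}\label{eq:particles}
 X^i_N=\xi^i+I^i[X^i_N-\bar X_N],\qquad \bar X_N(t)=M(\mathcal E^N_t),\qquad \mathcal E^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_N(t)},
\end{equation}
for $i=1,\dots,N$. As in \cite[Section~4.2]{KST23}, it is compared with the i.i.d.\ solutions of the mean-field SDEs that have the same initial values and the same noise:
\begin{equation}\label{eq:mf}
 X^i=\xi^i+I^i[X^i-\bar X],\qquad \bar X(t)=M(\mathcal L_{X^i(t)}).
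\end{equation}

The map $I^i$ is linear. Since $\E Z=0$, its last two terms are local martingales. The Cauchy--Schwarz inequality, Doob's maximal inequality and It\^o's isometry therefore give, for $t\le T$ and any stopping time $\tau$,
\begin{equation}\label{eq:doob}
 \E\sup_{s\le t\wedge\tau}|I^i[U](s)|^2\le C_0\,\E\int_0^{t\wedge\tau}|U(s)|^2ds,\qquad C_0=3\big(T+8+4\lambda\E|Z|^2\big)b^2,
\end{equation}
where $b$ is a common bound for $|\beta|,|\sigma|,|\gamma|$. Continuity of these three functions is not needed for \eqref{eq:doob}. Until Section~\ref{sec:euler} we use only the case $\tau=\infty$.

\section{Well-posedness results}\label{sec:wp}

In Section~\ref{sec:key} we prove the deterministic lemma on which the paper rests. In Section~\ref{sec:exist} we check that \eqref{eq:particles} and \eqref{eq:mf} have unique square-integrable solutions.

\subsection{Estimates for the weighted average}\label{sec:key}

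The conditions on the objective function are those of \cite[Assumptions~3.3--3.5]{KST23}. The condition $f_m>0$ imposed there is not needed.

\begin{assumption}\label{as:f}
There are positive constants $K_f,K_u,K_l,R$ such that
\begin{align}
 |f(x)-f(y)|&\le K_f(1+|x|+|y|)|x-y|, && x,y\in\R^d,\label{eq:f1}\\
 f(x)-f_m&\le K_u(1+|x|^2), && x\in\R^d,\label{eq:f2}\\
 f(x)-f_m&\ge K_l|x|^2, && |x|\ge R.\label{eq:f3}
\end{align}
\end{assumption}

We introduce the function
\[
 \Phi(x)=\big(xw(x),\,w(x),\,|x|\big)\in\R^{d+2}.
\]

\begin{lemma}\label{lem:key}
Let Assumption~\ref{as:f} hold and put $A=R+\sqrt{K_u/K_l}$.
\begin{itemize}
\item[(i)] The function $xw$ is bounded, and $\Phi$ is globally Lipschitz. We denote its Lipschitz constant by $L_\Phi$.
\item[(ii)] $|M(\mu)|\le A(1+|\mu|_1)$ for all $\mu\in\mathcal P_1$.
\item[(iii)] For every $r>0$ there is a constant $L_r$ such that, for all $\mu,\nu\in\mathcal P_1$ with $|\nu|_1\le r$,
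\begin{equation}\label{eq:key}
 |M(\mu)-M(\nu)|\le L_r\,|\mu(\Phi)-\nu(\Phi)|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:f1}, $w$ is locally Lipschitz and $|\nabla w(x)|\le\alpha K_f(1+2|x|)w(x)$ almost everywhere. By \eqref{eq:f3}, $w(x)\le e^{-\alpha K_l|x|^2}$ for $|x|\ge R$. Hence $w$, $xw$ and their first derivatives are bounded.

(ii) Let $g=\sqrt{f-f_m}$. Since $w=e^{-\alpha g^2}$, we have $(g(x)-g(y))(w(x)-w(y))\le0$ for all $x,y$. Integrating against $\mu(dx)\mu(dy)$ gives Chebyshev's inequality $\mu(gw)\le\mu(g)\mu(w)$. Also $|x|\le R+g(x)/\sqrt{K_l}$ by \eqref{eq:f3}, and $g(x)\le\sqrt{K_u}(1+|x|)$ by \eqref{eq:f2}. Therefore
\[
 |M(\mu)|\le R+\frac{\mu(gw)}{\sqrt{K_l}\,\mu(w)}\le R+\frac{\mu(g)}{\sqrt{K_l}}\le A(1+|\mu|_1).
\]

(iii) Let $\delta=|\mu(\Phi)-\nu(\Phi)|$. The definition of $M$ gives
\begin{equation}\label{eq:ratio}
 \nu(w)\big(M(\mu)-M(\nu)\big)=\big(\mu(xw)-\nu(xw)\big)-M(\mu)\big(\mu(w)-\nu(w)\big).
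\end{equation}
The last component of $\Phi$ shows that $|\mu|_1\le r+\delta$, so $|M(\mu)|\le A(1+r+\delta)$ by (ii). Since $0<w\le1$, we have $|\mu(w)-\nu(w)|\le\min\{\delta,1\}$. Thus
\[
 \nu(w)\,|M(\mu)-M(\nu)|\le\delta+A(1+r+\delta)\min\{\delta,1\}\le\big(1+A(2+r)\big)\delta.
\]
By Markov's inequality, $\nu$ gives mass at least $1/2$ to the ball $\{|x|\le2r\}$. Hence $\nu(w)\ge\frac12e^{-\alpha K_u(1+4r^2)}$ by \eqref{eq:f2}, and \eqref{eq:key} follows.
\end{proof}

\begin{remark}
Although $M(\mu)$ depends only on $\mu(xw)$ and $\mu(w)$, the component $|x|$ cannot be dropped from $\Phi$. For $\mu=\delta_x$ with $|x|\to\infty$, both integrals tend to zero while $M(\mu)=x$ is unbounded.
\end{remark}

\subsection{Well-posedness of the particle system and of the mean-field SDEs}\label{sec:exist}

We recall a classical fact. Consider an SDE in $\R^n$ driven by finitely many Wiener processes and centred square-integrable compound Poisson processes. Suppose that its coefficients are Borel in time, and are locally Lipschitz with at most linear growth in the state, uniformly on $[0,T]$. Then for each square-integrable initial value it has a unique strong solution \cite{GK80}. The norm $\|\cdot\|_T$ of this solution is finite, by the usual application of Doob's inequality and Gr\"onwall's lemma.

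The map $(x^1,\dots,x^N)\mapsto\sum_jx^jw(x^j)/\sum_jw(x^j)$ is locally Lipschitz, and its modulus is at most $\max_j|x^j|$. Hence \eqref{eq:particles} has a unique strong solution, and $\|X^i_N\|_T<\infty$ for each fixed $N$. This is all that we need to know about the moments of the interacting particles.

\begin{theorem}\label{thm:wp}
Under Assumptions~\ref{as:data} and \ref{as:f}, equation \eqref{eq:mf} has a unique c\`adl\`ag adapted solution $X^i$. The processes $X^i$, $i\ge1$, are i.i.d., and $\|X^i\|_T\le K$ for a constant $K>0$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the Banach space of c\`adl\`ag adapted processes $V$ with $\|V\|_T<\infty$. Put $\bar V(s)=M(\mathcal L_{V(s)})$, which is c\`adl\`ag by dominated convergence, and $\Gamma V=\xi^i+I^i[V-\bar V]$. By \eqref{eq:doob} and Lemma~\ref{lem:key}(ii),
\[
 1+\|\Gamma V\|_t^2\le c+C_1\int_0^t\big(1+\|V\|_s^2\big)ds,\qquad c=1+2\E|\xi^1|^2,
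\]
for some constant $C_1$. So $\Gamma$ preserves the closed set $B$ of all $V\in\mathcal S$ with $1+\|V\|_t^2\le ce^{C_1t}$ for $t\le T$. Let $K^2=ce^{C_1T}$. For $V\in B$ and $V'\in\mathcal S$, Lemma~\ref{lem:key}(i),(iii) gives $|\bar V'(s)-\bar V(s)|\le L_KL_\Phi\E|V'(s)-V(s)|$, whence
\[
 \|\Gamma V'-\Gamma V\|_t^2\le C\int_0^t\|V'-V\|_s^2\,ds.
\]
Therefore the Picard iterates started at the constant process $\xi^i\in B$ converge to a fixed point $X^i\in B$, and by Gr\"onwall's lemma there is no other fixed point in $\mathcal S$. The $n$-th iterates are i.i.d.\ in $i$, being built in the same way from the triples $(\xi^i,W^i,J^i)$, and so are their limits.

Finally, every c\`adl\`ag adapted solution $V$ lies in $\mathcal S$. Indeed, $|\bar V(s)|\le\sup|xw|\big/\E\inf_{t\le T}w(V(t))<\infty$, so $V$ solves a linear SDE with bounded forcing, to which the classical fact applies.
\end{proof}

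\section{Convergence results}\label{sec:conv}

In Section~\ref{sec:mf} we prove the main theorem. In Section~\ref{sec:euler}, which is not needed for that proof, we treat the Euler scheme.

\subsection{Convergence to the mean-field SDEs}\label{sec:mf}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:data} and \ref{as:f} hold, and let $X^i_N$ and $X^i$ solve \eqref{eq:particles} and \eqref{eq:mf}. There is a constant $C$ such that, for all $N\ge1$,
\[
 \max_{i=1,\dots,N}\E\sup_{0\le t\le T}|X^i_N(t)-X^i(t)|^2\le\frac CN.
\]
In particular, $\lim_{N\to\infty}\max_{i\le N}\E|X^i_N(t)-X^i(t)|^2=0$ for every $t\in[0,T]$, which is the assertion of \cite[Theorem~4.7]{KST23}.
\end{theorem}

\begin{proof}
Let $u(t)=\max_{i\le N}\|X^i_N-X^i\|_t^2$, which is finite by Section~\ref{sec:exist}. Subtracting \eqref{eq:mf} from \eqref{eq:particles} and using \eqref{eq:doob}, we get
\begin{equation}\label{eq:coupling}
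 u(t)\le2C_0\int_0^t\Big(u(s)+\E|\bar X_N(s)-\bar X(s)|^2\Big)ds.
\end{equation}
Apply \eqref{eq:key} with $\mu=\mathcal E^N_s$ and with the deterministic measure $\nu=\mathcal L_{X^1(s)}$, for which $|\nu|_1\le K$. Almost surely,
\[
 |\bar X_N(s)-\bar X(s)|\le L_K\bigg|\frac1N\sum_{j=1}^N\big(\Phi(X^j_N(s))-\Phi(X^j(s))\big)+\frac1N\sum_{j=1}^N\big(\Phi(X^j(s))-\E\Phi(X^j(s))\big)\bigg|.
\]
The first average has second moment at most $L_\Phi^2u(s)$. The second is an average of $N$ centred i.i.d.\ vectors, each with second moment at most $\E|\Phi(X^1(s))-\Phi(0)|^2\le L_\Phi^2K^2$. Hence
\[
 \E|\bar X_N(s)-\bar X(s)|^2\le2L_K^2L_\Phi^2\Big(u(s)+\frac{K^2}N\Big).
\]
Substituting this in \eqref{eq:coupling} and applying Gr\"onwall's lemma gives $u(T)\le C/N$.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:wp} and \ref{thm:main} use only $I^i[0]=0$ and the bound $\|I^i[U]-I^i[U']\|_t^2\le C\int_0^t\E|U(s)-U'(s)|^2ds$. They remain valid when $\diag$ is replaced by any Lipschitz matrix-valued map vanishing at the origin. With $\gamma=0$, this covers both the isotropic model of \cite{CCTT18} and the component-wise model of \cite{CJLZ21}.
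\end{remark}

\subsection{Convergence of the numerical scheme}\label{sec:euler}

Let $h=T/n$, $t_k=kh$, and $\kappa(s)=t_k$ for $t_k\le s<t_{k+1}$. Let $I^i_h$ be defined as $I^i$, but with $\beta,\sigma,\gamma$ replaced on each $(t_k,t_{k+1}]$ by their values at $t_k$. The continuous version of the Euler scheme for \eqref{eq:particles} is
\begin{equation}\label{eq:euler}
 Y^i_N=\xi^i+I^i_h[V^i],\qquad V^i(s)=Y^i_N(\kappa(s))-\bar Y_N(\kappa(s)),\qquad \bar Y_N(t)=M\Big(\frac1N\sum_{j=1}^N\delta_{Y^j_N(t)}\Big).
\end{equation}
Put $\varepsilon_h=h+\omega(h)^2$, where $\omega$ is a common modulus of continuity of $\beta,\sigma,\gamma$. If these functions are left unfrozen, as in \cite[Section~4.3]{KST23}, the proof below applies with $I^i_h=I^i$ and $\varepsilon_h=h$.

\begin{theorem}\label{thm:euler}
Under Assumptions~\ref{as:data} and \ref{as:f}, the error $e(N,h)=\max_{i\le N}\|Y^i_N-X^i_N\|_T^2$ satisfies
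\[
 e(N,h)\le C\Big(\varepsilon_h+\frac1N\Big)\qquad\text{and}\qquad\lim_{h\to0}\,\sup_{N\ge1}e(N,h)=0.
\]
\end{theorem}

The second assertion allows the limits in $h$ and $N$ to be taken in either order, as in \cite[Theorem~4.10]{KST23}. Both measures to be compared are now random, so we use a stopping time, as is customary for Euler schemes with locally Lipschitz coefficients \cite{HMS02}.

\begin{proof}
Induction over the time steps shows that $\|Y^i_N\|_T<\infty$. By Lemma~\ref{lem:key}(ii), $\E|V^i(s)|^2\le C(1+\max_j\|Y^j_N\|_s^2)$. Estimate \eqref{eq:doob} holds for $I^i_h$ as well, so Gr\"onwall's lemma gives $\max_j\|Y^j_N\|_T\le C$. Using \eqref{eq:doob} once more on $[\kappa(s),s]$, we obtain
\begin{equation}\label{eq:step}
 \E|V^i(s)|^2\le C,\qquad \E|Y^i_N(s)-Y^i_N(\kappa(s))|^2\le Ch.
\end{equation}

For a stopping time $\tau$, let $u_\tau(t)=\max_i\E\sup_{s\le t\wedge\tau}|Y^i_N(s)-X^i_N(s)|^2$. Put
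\[
 G(s)=|\bar Y_N(\kappa(s))-\bar X_N(s)|^2,\qquad Q(s)=\frac1N\sum_{j=1}^N|Y^j_N(\kappa(s))-X^j_N(s)|^2.
\]
We have $Y^i_N-X^i_N=(I^i_h-I^i)[V^i]+I^i[V^i-X^i_N+\bar X_N]$, and $I^i_h-I^i$ satisfies \eqref{eq:doob} with $b=\omega(h)$. Together with \eqref{eq:step}, this yields
\begin{align}
 \E[\one_{\{s<\tau\}}Q(s)]&\le Ch+2u_\tau(s),\label{eq:Q}\\
 u_\tau(t)&\le C\varepsilon_h+C\int_0^t\Big(u_\tau(s)+\E[\one_{\{s<\tau\}}G(s)]\Big)ds.\label{eq:u}
\end{align}

Fix $r>0$ and let $\tau_r=\inf\{t\le T:|\mathcal E^N_t|_1>r\}$, with $\inf\emptyset=\infty$. Below, $C_r$ may depend on $r$ but not on $N$ or $h$, and $C$ does not depend on $r$. For $s<\tau_r$, inequality \eqref{eq:key} with $\nu=\mathcal E^N_s$ gives $G(s)\le L_r^2L_\Phi^2Q(s)$. Then \eqref{eq:Q}, \eqref{eq:u} and Gr\"onwall's lemma imply $u_{\tau_r}(T)\le C_r\varepsilon_h$, and consequently
\[
 \E[\one_{\{s<\tau_r\}}G(s)]\le C_r\varepsilon_h.
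\]
Let $S_N=\frac1N\sum_j\sup_{t\le T}|X^j_N(t)|$. For $\tau_r\le s\le T$ we have $S_N>r$, and Lemma~\ref{lem:key}(ii) gives $G(s)\le C\big(Q(s)+(1+S_N)^2\big)$. Adding the two cases, and using \eqref{eq:Q} with $\tau=\infty$, we get
\[
 \E G(s)\le C_r\varepsilon_h+Cu_\infty(s)+C\theta_N(r),\qquad \theta_N(r):=\E\big[(1+S_N)^2\one_{\{S_N>r\}}\big].
\]
Now \eqref{eq:u} with $\tau=\infty$ and Gr\"onwall's lemma give
\begin{equation}\label{eq:final}
 e(N,h)\le C_r\varepsilon_h+C\theta_N(r).
\end{equation}

It remains to estimate $\theta_N(r)$. Let $a=\E\sup_{t\le T}|X^1(t)|$. By Theorem~\ref{thm:main} and the independence of the $X^j$, we have $\E|S_N-a|^2\le C/N$. If $S_N>a+1$, then $1+S_N\le(2+a)(S_N-a)$. Hence $\theta_N(r)\le C/N$ for all $r\ge a+1$, and the choice $r=a+1$ in \eqref{eq:final} proves the first assertion. Moreover, $\theta_N(r)\to0$ as $r\to\infty$ for each fixed $N$, which together with the bound $C/N$ shows that $\sup_N\theta_N(r)\to0$. Taking the supremum over $N$ in \eqref{eq:final}, and letting first $h\to0$ and then $r\to\infty$, proves the second assertion.
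\end{proof}

\section{Concluding remarks}

When one of its two arguments is the mean-field law, the weighted average of CBO obeys a global Lipschitz estimate in terms of finitely many linear statistics. This reduces the mean-field limit to the classical coupling argument, with or without jumps. Theorems~\ref{thm:main} and \ref{thm:euler} together bound the mean-square distance between the implemented algorithm and the mean-field process by $C(\varepsilon_h+1/N)$. Our constants grow rapidly with $\alpha$ and $T$. Bounds uniform in time use the contraction of the dynamics and call for further arguments; see \cite{GHKV25} for the case of Wiener noise.

\end{document}
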